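\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\G}{{\mathbb{G}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\va}{{\mathbf a}}
\newcommand{\vb}{{\mathbf b}}
\newcommand{\vc}{{\mathbf c}}
\newcommand{\vl}{{\mathbf l}}
\newcommand{\vm}{{\mathbf m}}
\newcommand{\vd}{{\boldsymbol\delta}}
\newcommand{\vzero}{{\mathbf 0}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

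\title[Equivariant Chow rings of quot schemes]
{The equivariant Chow rings of quot schemes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of the presentation, due to Braden, Chen, and Sottile,
 of the integral and rational torus-equivariant Chow rings of the quot scheme
 of the projective line.
 The relations are necessary by an identity for finite differences, and they
 are sufficient by one induction over the fixed points.
 The proof needs no reduction to subtori and no classification of invariant
 curves.
 We also correct the range of indices in one of the rational relations.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$ and integers $d\ge 0$ and $0\le r<n$,
and write $\cO$ for $\cO_{\P^1}$.
The points of the quot scheme $\cQ_d=\cQ_d(r,n)$ are the subsheaves
$\cS\subset\cO^n$ whose quotient has rank $r$ and degree $d$.
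Str{\o}mme~\cite{St87} proved that $\cQ_d$ is a smooth projective variety, and
read off its Betti numbers from a cell decomposition.

The torus $T=(\G_m)^n\times\G_m$ acts on $\cQ_d$ by scaling the summands of
$\cO^n$ and rotating $\P^1$.
The equivariant Chow ring of a point is $S=\Z[\be_1,\dots,\be_n,\bff]$, where
the variables are the coordinate characters of $T$.
Restriction to the finite set $\cF$ of fixed points gives the localization map
\[
  \iota^*\colon A^*_T(\cQ_d)\ \longrightarrow\ S^\cF .
\]
Braden, Chen, and Sottile~\cite{BCS} found explicit relations that cut out its
image.

Their proof extends the method of Goresky, Kottwitz, and
MacPherson~\cite{GKM98}.
A theorem of Chang and Skjelbred~\cite{ChSk74}, carried over to rational Chow
rings by Brion~\cite{brion}, reduces the problem to the loci fixed by subtori
of codimension one.
To find these loci, they construct invariant curves with the help of Gr\"obner
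bases and classify the families in which the curves move.
They then refine a criterion of Evain~\cite{evain}, which rests on the
integration formula~\cite{EG98b} and on duality between opposite cell
decompositions.
Two further theorems handle integer coefficients and relations involving
derivatives.

We replace all of this by a direct argument.
For a suitable one-parameter subgroup, the Bia{\l}ynicki-Birula cells give a
triangular basis of $A^*_T(\cQ_d)$ whose diagonal entries $E_p$ are explicit
products of linear forms.
If a solution of the relations vanishes at all fixed points before $p$, then
the relations say that its value at $p$ is divisible by $E_p$.
We may therefore subtract a multiple of a basis element and continue.
We never need to know that we have found all the invariant curves, and the same
induction works over $\Z$ and over $\Q$.
Besides the formal properties of quot schemes and of equivariant Chow
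groups~\cite{EG98a}, we use only that $\cQ_d$ is smooth and projective, and the
theorem of Bia{\l}ynicki-Birula.

Elimination against a triangular basis is a familiar device from equivariant
Morse theory~\cite{Kirwan}, and it underlies Brion's theorem.
Harada, Henriques, and Holm~\cite[Theorem~3.1]{HHH} use it for relations with
two terms, and it is used for the components of the one-skeleton
in~\cite[Theorem~16]{BCS}.
The fixed points, tangent weights, and families below are also those
of~\cite{St87,BCS}, and we rederive what we need of them.
The simplification comes from running the elimination once, on $\cQ_d$ itself,
with the higher-order relations included, and from building the families of
type II inside a subquotient of $\cO^n$, where their flatness is evident.
\smallskip

We now state the relations.
For a vector $\va$ of non-negative integers, put $|\va|=\sum a_i$ and
$\va!=\prod a_i!$, and compare vectors entrywise.
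As we recall in Section~\ref{S:fixed}, $\cF$ is the set of triples
$(\vd,\va,\vb)$ with $\vd\in\{0,1\}^n$ and $\va,\vb\in(\Z_{\ge0})^n$ such that
\[
  |\vd|=n-r,\qquad |\va|+|\vb|=d,\qquad
  a_i=b_i=0\ \text{ whenever }\ \delta_i=0 .
\]
Let $R$ be $\Z$ or $\Q$, let $S_R=S\otimes R$, and consider a tuple
$f=(f_p)\in S_R^\cF$.
The congruence $g\equiv0 \bmod h$ always means $g\in hS_R$, even when the
expression for $g$ has denominators.

\begin{enumerate}
\item[I.] If $(\vd,\va,\vb),(\vd',\va',\vb')\in\cF$ differ only in positions
 $i$ and $j$, where $\delta_i=\delta'_j=1$ and $\delta_j=\delta'_i=0$, then
 \[
   f_{(\vd,\va,\vb)}\ \equiv\ f_{(\vd',\va',\vb')}
   \mod \be_j-\be_i+(a'_j-a_i)\bff .
 \]

\item[II.] Suppose that $(\vd,\va,\vb),(\vd,\va',\vb),(\vd,\va,\vb')\in\cF$
 agree outside positions $i\ne j$. Put
 \begin{gather*}
   \chi=\be_j-\be_i+(a'_j-a_i)\bff,\qquad
   \chi'=\be_j-\be_i+(b_i-b'_j)\bff,\\
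   \Delta=f_{(\vd,\va,\vb)}-f_{(\vd,\va',\vb)}
          -f_{(\vd,\va,\vb')}+f_{(\vd,\va',\vb')} .
 \end{gather*}
 \begin{enumerate}
  \item[(a)] $f_{(\vd,\va,\vb)}\equiv f_{(\vd,\va',\vb)}\mod\chi$.
  \item[(b)] $f_{(\vd,\va,\vb)}\equiv f_{(\vd,\va,\vb')}\mod\chi'$.
  \item[(c)] If $\chi=\chi'$, then
    $\partial\Delta/\partial\be_j\equiv0\mod\chi$.
  \item[(c)$'$] If $\chi=\chi'$, then $\Delta\equiv0\mod\chi^2$.
 \end{enumerate}

\item[III.] If $(\vd,\va,\vb)\in\cF$ and $\vzero\le\vm\le\vb$ with
 $\vm\ne\vzero$, then, writing $D=\partial/\partial\bff$,
 \[
   \sum_{\vzero\le\vc\le\vm}\frac{(-1)^{|\vc|}}{\vc!\,(\vm-\vc)!}\,
    D^{|\vm|-1}f_{(\vd,\va+\vc,\vb-\vc)}\ \equiv\ 0\mod\bff .
 \]

\item[III$'$.] If $(\vd,\va,\vb)\in\cF$, then
 \[
   \sum_{\vzero\le\vc\le\vb}\frac{(-1)^{|\vc|}}{\vc!\,(\vb-\vc)!}\,
    f_{(\vd,\va+\vc,\vb-\vc)}\ \equiv\ 0\mod\bff^{|\vb|} .
 \]
\end{enumerate}

\begin{thm}[Braden, Chen, and Sottile]\label{T:main}
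 The localization map identifies $A^*_T(\cQ_d)_\Q$ with the set of
 $f\in S_\Q^\cF$ satisfying {\rm I}, {\rm II(a)(b)(c)}, and\/ {\rm III}.

 It identifies $A^*_T(\cQ_d)$ with the set of $f\in S_\Z^\cF$ satisfying
 {\rm I}, {\rm II(a)(b)(c)$'$}, and\/ {\rm III$'$}.
\end{thm}

\begin{rmk}
 These are the relations of~\cite[Theorem~1]{BCS}, with one necessary
 correction. (We refer throughout to the arXiv version of that paper.)
 After a shift of the summation index, relation III as printed there consists
 of the cases $\vm=\vb$ only.
 These do not suffice.
 On $\cQ_2(0,1)=\P^2$ they are satisfied by the tuple equal to $1$ at
 $(a,b)=(0,2)$ and to $0$ at the other two fixed points, whereas a class of
 degree zero is constant.
 The full list above is evidently the intended one, since it is what
 Example~18 of~\cite{BCS}, invoked in the proof there, produces.
 The integral statement is unchanged.
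\end{rmk}

Section~\ref{S:fixed} lists the tangent weights.
Section~\ref{S:families} shows that the relations are necessary, and
Section~\ref{S:local} that they are sufficient.
Section~\ref{S:ex} illustrates the argument on $\cQ_2(0,2)$.

\section{Torus-fixed points and tangent weights}\label{S:fixed}

Let $x,y$ be homogeneous coordinates on $\P^1$, so that $z=x/y$ is a local
parameter at $0$ and $z^{-1}$ is one at $\infty$.
We use $\be_1,\dots,\be_n$ also for the standard basis of $k[x,y]^n$, and let
$T$ act on $x^ay^b\be_i$ with weight $\be_i+a\bff$.
Subsheaves of $\cO^n$ correspond to saturated graded submodules of $k[x,y]^n$,
and this defines the action on $\cQ_d$.

The monomials $x^ay^b\be_i$ of a given degree have distinct weights, so a fixed
submodule is spanned by monomials.
A saturated monomial ideal of $k[x,y]$ is zero or is generated by one monomial.
Hence the fixed points are the sheaves
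\[
  \cS_p\ =\ \bigoplus_{i=1}^n\cI_i\,\be_i,\qquad
  \cI_i=(\delta_i\,x^{a_i}y^{b_i}),\qquad p=(\vd,\va,\vb)\in\cF .
\]

Let $i\ne j$ with $\delta_i=1$.
A \emph{move} from $p$ with indices $(i,j)$ is one of the following ways of
changing positions $i$ and $j$ to obtain another fixed point.

\smallskip\noindent{\bf Type I} ($\delta_j=0$):
Set $\delta'_i=a'_i=b'_i=0$ and $\delta'_j=1$, and choose $a'_j,b'_j\ge0$ with
$a'_j+b'_j=a_i+b_i$.

\smallskip\noindent{\bf Type II(a)} ($\delta_j=1$):
Lower $a_j$ to some $a'_j$ with $0\le a'_j<a_j$, and raise $a_i$ by the same
amount.

\smallskip\noindent{\bf Type II(b)} ($\delta_j=1$):
Lower $b_j$ to some $b'_j$ with $0\le b'_j<b_j$, and raise $b_i$ by the same
amount.
\smallskip

The \emph{weight} of a move is the modulus of the relation of the same name:
it is $\be_j-\be_i+(a'_j-a_i)\bff$ in types I and II(a), and
$\be_j-\be_i+(b_i-b'_j)\bff$ in type II(b).
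A move from $p$ is determined by its type and its weight, and the weight
determines $(i,j)$.
Thus \emph{at most two moves from $p$ share a weight, and if two do, then they
have types {\rm II(a)} and {\rm II(b)} and the same indices.}

\begin{prop}\label{P:weights}
 The weights of $T_p\cQ_d$, with multiplicity, are the weights of the moves
 from $p$ together with, for each $i$, the characters $c\,\bff$ with
 $-a_i\le c\le b_i$ and $c\ne0$.
\end{prop}

\begin{proof}
 The tangent space $\Hom(\cS_p,\cO^n/\cS_p)$ is the direct sum of the spaces
 $\Hom(\cI_i\be_i,(\cO/\cI_j)\be_j)$ with $\delta_i=1$.
 If $\delta_j=0$, this summand has a basis consisting of the maps
 $x^{a_i}y^{b_i}\be_i\mapsto x^{u}y^{v}\be_j$ with $u+v=a_i+b_i$.
 These have the weights of the moves of type I.
 If $\delta_j=1$, then $\cO/\cI_j$ is supported at $0$ and $\infty$, and a
 basis consists of the maps of stalks
 \[
   z^{a_i}\be_i\mapsto z^{u}\be_j\quad(0\le u<a_j)\ \text{ at }0,\qquad
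   z^{-b_i}\be_i\mapsto z^{-v}\be_j\quad(0\le v<b_j)\ \text{ at }\infty .
 \]
 For $j\ne i$ these have the weights of the moves of type II, and for $j=i$
 they give the stated multiples of $\bff$.
\end{proof}

\section{Families of subsheaves}\label{S:families}

All the relations are instances of one identity.
Given a character $\chi\neq0$ and $\vm\in(\Z_{\ge0})^s$, let $T$ act on each
factor of $\P^\vm_\chi:=\P^{m_1}\times\dots\times\P^{m_s}$ by
\[
  t\cdot[u_0:u_1:u_2:\cdots]\ =\ [u_0:\chi(t)u_1:\chi(t)^2u_2:\cdots] .
\]
Thus the $h$th factor is the space of lines $\P(V)$ in any representation $V$
whose weights are $w,w+\chi,\dots,w+m_h\chi$.
The fixed points are the coordinate points $v_\vc$ for $\vzero\le\vc\le\vm$.
A collection $(p_\vc)_{\vzero\le\vc\le\vm}$ of distinct points of $\cF$ is a
\emph{box of weight $\chi$} with \emph{corner} $p_\vzero$ if there is an
equivariant morphism $\varphi\colon\P^\vm_\chi\to\cQ_d$ with
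$\varphi(v_\vc)=p_\vc$ for all $\vc$.

\begin{prop}\label{P:boxes}
 The following are boxes with corner $p=(\vd,\va,\vb)$.
 \begin{enumerate}
  \item The two ends of a move from $p$ of weight $\chi$.
    Here $\vm=(1)$, and the weight is $\chi$.
  \item The points $p$, $(\vd,\va',\vb)$, $(\vd,\va,\vb')$, $(\vd,\va',\vb')$,
    when the middle two are reached from $p$ by moves of the same weight
    $\chi$. Here $\vm=(1,1)$, and the weight is $\chi$.
  \item The points $(\vd,\va+\vc,\vb-\vc)$ with $\vzero\le\vc\le\vm$, for any
    $\vzero\le\vm\le\vb$. Here the weight is $\bff$.
 \end{enumerate}
\end{prop}

\begin{proof}
 For (3) and for moves of type I we vary the generators of $\cS_p$.
 For each $h$ with $\delta_h=1$ we choose a space $V_h\subset k[x,y]^n$ of
 elements of degree $a_h+b_h$.
 In case (3), it is spanned by the $x^{a_h+c}y^{b_h-c}\be_h$ with
 $0\le c\le m_h$.
 For a move of type I, $V_i$ is spanned by $x^{a_i}y^{b_i}\be_i$ and
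 $x^{a'_j}y^{b'_j}\be_j$, and every other $V_h$ by $x^{a_h}y^{b_h}\be_h$.
 No basis vector of $k[x,y]^n$ is involved in two of these spaces, so any
 choice of a line in each $V_h$ gives an injection
 $\bigoplus_h\cO(-a_h-b_h)\to\cO^n$.
 The cokernels therefore form a flat family over $\prod_h\P(V_h)$, which
 defines $\varphi$.

 For (2) and for moves of type II we vary the stalks at $0$ and $\infty$.
 Put $c=a_j-a'_j$ and $c'=b_j-b'_j$.
 (For a single move, take $\vb'=\vb$ or $\va'=\va$, and omit $W$ or $V$ below,
 respectively.)
 Let $\cM\subset\cN$ be the intersection and the sum of the sheaves indexed by
 the points in question.
 They differ only at $0$ and $\infty$, and only in components $i$ and $j$.
 In these components, the stalks of $\cN$ at $0$ and at $\infty$ are freely
 generated by the indicated bases of
 \[
   V=\langle z^{a_i}\be_i,\ z^{a'_j}\be_j\rangle
   \qquad\text{and}\qquad
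   W=\langle z^{-b_i}\be_i,\ z^{-b'_j}\be_j\rangle ,
 \]
 and the stalks of $\cM$ are obtained by multiplying by $z^c$ and by $z^{-c'}$.
 So, with $\frakm_0,\frakm_\infty$ the ideal sheaves of the two points, we have
 equivariantly
 \[
   \cN/\cM\ =\ (\cO/\frakm_0^{c})\otimes V\ \oplus\
               (\cO/\frakm_\infty^{c'})\otimes W .
 \]
 Send a pair of lines $(L,L')\in\P(V)\times\P(W)$ to the preimage in $\cN$ of
 $(\cO/\frakm_0^{c})\otimes L\oplus(\cO/\frakm_\infty^{c'})\otimes L'$.
 The corresponding quotient of $\cO^n$ is an extension of the constant family
 $\cO^n/\cN$ by
 $(\cO/\frakm_0^{c})\otimes(V/L)\oplus(\cO/\frakm_\infty^{c'})\otimes(W/L')$,
 so it is flat over $\P(V)\times\P(W)$.
 This defines $\varphi$.
 The coordinate lines give the required fixed points, with the first basis
 vectors giving $p$.
 In each of $V$ and $W$, the second weight minus the first is the weight of the
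 move.
\end{proof}

\begin{prop}\label{P:difference}
 Let $(p_\vc)_{\vzero\le\vc\le\vm}$ be a box of weight $\chi$, and let
 $f=\iota^*\alpha$ with $\alpha\in A^*_T(\cQ_d)\otimes R$. Then
 \[
   \sum_{\vzero\le\vc\le\vm}\frac{(-1)^{|\vc|}}{\vc!\,(\vm-\vc)!}\,f_{p_\vc}
   \ \in\ \chi^{|\vm|}S_R .
 \]
\end{prop}

\begin{proof}
 Pulling back by $\varphi$, it suffices to prove this for the values at the
 $v_\vc$ of a class on $\P^\vm_\chi$.
 By the projective bundle formula, $A^*_T(\P^\vm_\chi)$ is generated as an
 $S$-algebra by the first Chern classes $\xi_h$ of the tautological line
 bundles, and $\xi_h$ has value $c_h\chi$ at $v_\vc$.
 It is therefore spanned over $S$ by the Newton polynomials
 $\prod_h\prod_{0\le u<l_h}(\xi_h-u\chi)$ for $\vl\in(\Z_{\ge0})^s$.
 The value of this polynomial at $v_\vc$ is $\chi^{|\vl|}\,\vc!/(\vc-\vl)!$ if
 $\vl\le\vc$, and is zero otherwise.
 The sum becomes
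 \[
   \chi^{|\vl|}\sum_{\vl\le\vc\le\vm}
     \frac{(-1)^{|\vc|}}{(\vc-\vl)!\,(\vm-\vc)!}\,.
 \]
 By the binomial theorem this is zero unless $\vl=\vm$, when it is
 $\pm\chi^{|\vm|}$.
\end{proof}

It follows that \emph{every localized class satisfies all the relations.}
Indeed, relations II are unaffected by exchanging $\va$ with $\va'$, or $\vb$
with $\vb'$, because $a'_j-a_i=a_j-a'_i$ and $b_i-b'_j=b'_i-b_j$.
Discarding trivial cases, we may thus assume that they come from moves.
The boxes (1) now give I, II(a), and II(b), the boxes (2) give II(c)$'$, and
the boxes (3) with $\vm=\vb$ give III$'$.
Differentiating the congruences for the boxes (2) once, and those for the boxes
(3) $|\vm|-1$ times, gives II(c) and III.

\section{The image of the localization map}\label{S:local}

\subsection{A triangular basis}
We use the theorem of Bia{\l}ynicki-Birula in the following form; see
also~\cite[Section~3.1]{brion}.

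\begin{prop}[\cite{BB73,BB76}]\label{P:BB}
 Let $X$ be a smooth projective $T$-variety with $X^T$ finite, and let
 $\lambda$ be a one-parameter subgroup of $T$ whose pairing with every tangent
 weight at every fixed point is non-zero.
 Then $X$ is the disjoint union of the locally closed subvarieties
 \[
   C_p=\{u\in X\mid \lim_{t\to0}\lambda(t)u=p\},\qquad p\in X^T .
 \]
 Each $C_p$ is equivariantly isomorphic to $T_pC_p$, which is the sum of the
 weight spaces of $T_pX$ that pair positively with $\lambda$.
 The fixed points can be totally ordered so that $\bigcup_{q\ge p}C_q$ is
 closed for every $p$.
\end{prop}

By excision and homotopy invariance, the classes $\tau_p=[\overline{C_p}]$ span
$A^*_T(X)$ over $S$.
The value of $\tau_p$ at $q<p$ is zero, as $q\notin\overline{C_p}$.
Near $p$ the closure coincides with the smooth variety $C_p$, so by the
self-intersection formula the value at $p$ is the product $E_p$ of the weights
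of $T_pX$ that pair negatively with $\lambda$.
Since $E_p\ne0$, the tuples $\iota^*\tau_p$ are linearly independent over $S$.
Hence $\iota^*$ is injective, over $\Z$ and over $\Q$.

For $X=\cQ_d$, define $\lambda$ by
\[
  \langle\lambda,\be_i\rangle=-(d+1)i,\qquad \langle\lambda,\bff\rangle=-1 .
\]
The weight of a move is $\be_j-\be_i+c\,\bff$ with $|c|\le d$, so it pairs
negatively with $\lambda$ if $i<j$ and positively if $i>j$.
Call the move \emph{negative} in the first case.
By Proposition~\ref{P:weights}, Proposition~\ref{P:BB} applies, and for
$p=(\vd,\va,\vb)$ we have
\begin{equation}\label{E:Euler}
  E_p\ =\ \vb!\,\bff^{|\vb|}
  \prod_{\text{negative moves from }p}(\text{weight of the move}) .
\end{equation}

\begin{prop}\label{P:order}
 In a box of weight $\chi$ with $\langle\lambda,\chi\rangle<0$, we have
 $p_\vc<p_\vzero$ for every $\vc\ne\vzero$.
\end{prop}

\begin{proof}
 Let $u\in\P^\vm_\chi$ be the point whose $h$th component has coordinate $1$ in
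 positions $0$ and $c_h$, and $0$ elsewhere.
 Then $\lambda(t)u$ tends to $v_\vc$ as $t\to0$ and to $v_\vzero$ as
 $t\to\infty$.
 So the $\lambda$-orbit of $\varphi(u)$ lies in $C_{p_\vc}$ and has $p_\vzero$
 in its closure.
 Thus $p_\vc\le p_\vzero$, and the two points are distinct.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
The solutions in $S_R^\cF$ of the relations prescribed for $R$ form an additive
group.
We have seen that $\iota^*$ embeds $A^*_T(\cQ_d)\otimes R$ in this group.
Let $f\neq0$ be a solution, and let $p=(\vd,\va,\vb)$ be the first fixed point
with $f_p\ne0$.
It suffices to show that $f_p=gE_p$ for some $g\in S_R$.
For then $f-\iota^*(g\tau_p)$ is a solution vanishing at all $q\le p$, and
after finitely many such steps we reach zero.

By Proposition~\ref{P:order}, on a box with corner $p$ whose weight pairs
negatively with $\lambda$, the tuple $f$ vanishes except at $p$.
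So each relation used below has only one non-zero term.

First consider the boxes (3).
If $R=\Z$, relation III$'$ reads $f_p/\vb!\in\bff^{|\vb|}S$.
If $R=\Q$, relation III reads $D^{|\vm|-1}f_p\equiv0\bmod\bff$, and $|\vm|-1$
takes every value from $0$ to $|\vb|-1$.
In both cases $\vb!\,\bff^{|\vb|}$ divides $f_p$ in $S_R$.

Next let $\chi$ be the weight of a negative move from $p$.
Relation I, II(a), or II(b) reads $f_p=\chi h$ with $h\in S_R$.
If $\chi$ occurs more than once in~\eqref{E:Euler}, then it is the weight of
exactly two moves, which span a box (2), and there $\Delta=f_p$.
If $R=\Z$, relation II(c)$'$ says that $\chi^2$ divides $f_p$.
If $R=\Q$, relation II(c) says the same, because
$\partial f_p/\partial\be_j\equiv h\bmod\chi$.

The linear forms $\be_j-\be_i+c\,\bff$ with $i<j$ are pairwise non-associate
primes of the unique factorization domain $S_R$, and none of them divides
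$\vb!\,\bff^{|\vb|}$.
By~\eqref{E:Euler}, $E_p$ divides $f_p$. \hfill\qed

\section{The quot scheme $\cQ_2(0,2)$}\label{S:ex}

We close with the running example of~\cite{BCS}.
Here $\vd=(1,1)$, and we write a fixed point as $a_1a_2|b_1b_2$.
With $\be=\be_2-\be_1$, formula~\eqref{E:Euler} gives the following diagonal
entries.
\[
 \renewcommand{\arraystretch}{1.25}
 \begin{array}{|c||c|c|c|c|c|}\hline
  p  & 20|00 & 11|00 & 02|00 & 10|10 & 01|10\\\hline
  E_p& 1 & \be-\bff & \be(\be+\bff) & \bff & \be\bff\\\hline\hline
  p  & 10|01 & 01|01 & 00|20 & 00|11 & 00|02\\\hline
  E_p& \be\bff & \be^2\bff & 2\bff^2 & (\be+\bff)\bff^2
     & 2\be(\be-\bff)\bff^2\\\hline
 \end{array}
\]
At $p=01|01$ there are two negative moves, both of weight $\be$.
The factors $\be^2$ and $\bff$ of $E_p$ are forced by the relations
\[
  f_{01|01}-f_{10|01}-f_{01|10}+f_{10|10}\ \in\ \be^2S
  \qquad\text{and}\qquad
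  f_{01|01}-f_{02|00}\ \in\ \bff S .
\]
At $p=00|20$ there is no negative move, and all of $E_p$ is forced by III$'$,
\[
  f_{00|20}-2f_{10|10}+f_{20|00}\ \in\ 2\bff^2S .
\]
The factor $2$ on the right comes from the denominators in III$'$.
It is dropped when this relation is restated in~\cite[Section~6]{BCS}, but it
is needed over $\Z$, as it alone excludes the tuple equal to $\bff^2$ where
$\vb=\vzero$ and to $0$ elsewhere.

\end{document}
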